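\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bg}{\mathbf g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
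\newcommand{\step}[1]{\par\smallskip\begin{center}#1\end{center}\nopagebreak}

\begin{document}

\title[Hypertranscendence and slowly growing coefficients]
{Hypertranscendence and linear difference equations with slowly growing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dreyfus proved that the differentially algebraic meromorphic solutions of linear shift equations over $\C(x)$ are built from rational functions, periodic functions and exponentials. We extend this theorem to transcendental coefficients, under optimal growth conditions. For a system of rank $n$, the coefficients may have any order $\alpha<1/n$, and those of the differential equation any order $\beta$ with $\alpha\le\beta<1-\alpha$; the rational functions are then replaced by functions of order at most $\alpha+\beta$. We also extend the Bank--Kaufman theorem on the Gamma function to all systems over $\C(x)$. For arbitrary coefficients of characteristic $o(r)$, we show that differentially algebraic solutions come from linear differential equations.
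\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A meromorphic function seldom satisfies both a linear difference equation and an algebraic differential equation. For equations with rational coefficients, the exceptions were determined by Dreyfus \cite{Dr}. We ask how fast the coefficients may grow before new exceptions appear. We give the results first, and then compare them with earlier work.

Fix $h\in\C^*$. On the field $\cM$ of meromorphic functions on $\C$ we consider the shift $\rho:y(x)\mapsto y(x+h)$ and the derivation $\partial=d/dx$. Let $\cP_h$ be the field of $h$-periodic functions. A function is \emph{differentially algebraic} over a field if it and its derivatives are algebraically dependent over that field. We write $T(r,a)$ for the Nevanlinna characteristic, summed over the entries if $a$ is a matrix. Given a nondecreasing function $\psi$ with $\log r=O(\psi(r))$, we consider the fields
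\[
K_\psi=\{a\in\cM\mid T(r,a)=O(\psi(r))\},\qquad \cS=\{a\in\cM\mid T(r,a)=o(r)\},
\]
and their composita $K_\psi\cP_h$ and $\cS\cP_h$ with $\cP_h$. Note that $K_{\log}=\C(x)$. For $A\in\GL_n(\cM)$, let $\nu_A(r)$ be one plus the number of poles of $A$ and $A^{-1}$ in $|x|\le r$, counted with multiplicity.

\begin{theo}\label{thm}
Let $A\in\GL_n(K_\psi)$ and assume that
\[
\mathrm{(H1)}\quad T(r,A)=o(r^{1/n}),\qquad\qquad
\mathrm{(H2)}\quad \Psi(r):=r\int_r^\infty\frac{\nu_A(t)\psi(t)}{t^2}\,dt<\infty .
\]
Let $\cY\in\cM^n$ be a solution of $\rho(Y)=AY$ whose entries are differentially algebraic over $K_\psi\cP_h$. Then
\begin{equation}\label{form}
\cY=\sum_{j=1}^k\pi_j\,e^{\lambda_jx}\,\bg_j,\qquad k\le n,\quad \pi_j\in\cP_h,\quad\lambda_j\in\C,
\end{equation}
where the vectors $\bg_j$ have entries in $K_\Psi\subset\cS$, and the $e^{\lambda_jx}\bg_j$ are solutions of the system.
\end{theo}

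For $\psi=\log$ both hypotheses are automatic and $K_\Psi=\C(x)$. This case contains the main theorem of \cite{Dr}, which we do not use. In terms of orders of growth we obtain the following.

\begin{coro}\label{cor}
Let $0\le\alpha\le\beta$ with $\alpha<1/n$ and $\alpha+\beta<1$. Let $f\in\cM$ satisfy
\[
a_0f+\dots+a_n\rho^n(f)=0,\qquad a_0a_n\neq0,
\]
where the $a_i\in\cM$ have order at most $\alpha$. If $f$ is differentially algebraic over the field generated by $\cP_h$ and the functions of order at most $\beta$, then $f=\sum_{j=1}^n\pi_je^{\lambda_jx}g_j$ with $\pi_j\in\cP_h$, $\lambda_j\in\C$, and $g_j\in\cM$ of order at most $\alpha+\beta$.
\end{coro}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $A$ be the companion matrix and $\cY=(f,\dots,\rho^{n-1}(f))^\top$. Shifting the differential equation of $f$ gives one for each entry of $\cY$. These equations involve finitely many functions $b$ of order at most $\beta$; put $\psi(r)=\log r+T(r,A)+\sum_bT(r,b)$. Then $\nu_A(r)\psi(r)=O(r^{\alpha+\beta+\eps})$ for every $\eps>0$, and Theorem \ref{thm} applies.
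\end{proof}

Theorem \ref{thm} is optimal in three respects (Section \ref{secopt}).
\begin{itemize}
\item For every $n\ge2$, it becomes false if $o$ is replaced by $O$ in (H1).
\item There is a family of equations of rank one, all satisfying (H1), for which \eqref{form} holds with $\bg_j$ over $\cS$ if and only if the integral in (H2) converges.
\item In the same family, the bound $\Psi$ is attained whenever it is finite.
\end{itemize}
In particular, Dreyfus' theorem remains true when $\C(x)$ is replaced everywhere by the field of functions of order zero, and it fails for the functions of order at most $\alpha$, for every $\alpha\in(0,1)$.

Two statements nevertheless hold over the whole field $\cS$. The first one concerns rational systems, for which (H2) can be dropped.

\begin{theo}\label{thmrat}
Let $A\in\GL_n(\C(x))$ and let $\cY\in\cM^n$ be a solution of $\rho(Y)=AY$. The entries of $\cY$ are differentially algebraic over $\cS\cP_h$ if and only if \eqref{form} holds with vectors $\bg_j$ of order less than one.
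\end{theo}

The second one needs neither (H1) nor (H2). We call $\psi$ a \emph{weight} if it is nondecreasing and satisfies $\log r=O(\psi(r))$, $\psi(r)=o(r)$, and $\psi(2r)\le3\psi(r)$ for large $r$.

\begin{theo}\label{thmlin}
Let $K=\cS$, or $K=K_\psi$ for a weight $\psi$. Let $A\in\GL_n(K)$ and let $\cY\in\cM^n$ be a solution of $\rho(Y)=AY$. The entries of $\cY$ are differentially algebraic over $K\cP_h$ if and only if $\cY$ is a $\cP_h$-linear combination of meromorphic solutions whose entries satisfy linear differential equations over $K$.
\end{theo}

The subject begins with H\"older's theorem \cite{Ho} that $\Gamma$ is not differentially algebraic over $\C(x)$. It has been extended in two directions. In the first, the field is enlarged: Bank and Kaufman \cite{BK} replaced $\C(x)$ by $\cS$; see also \cite{Ba}. In the second, the equation is generalized. Common solutions of linear difference and linear differential equations over $\C(x)$ were described in \cite{BG,SS}. The parametrized Galois theory of Hardouin and Singer \cite{HS} gave access to nonlinear differential equations, first for special Galois groups, as in \cite{AS}. Adamczewski, Dreyfus and Hardouin \cite{ADH} treated all equations over $\C(x)$, for solutions in fields without nonconstant periodic functions or exponentials, and Dreyfus \cite{Dr} removed this restriction. Later work deals with isogenies of elliptic curves \cite{dSHR} and with periodic translates of the argument of $\Gamma$ \cite{DP}. Our results join the two directions. We know of no earlier classification for systems of arbitrary rank with general slowly growing coefficients.

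The proofs over $\C(x)$ rest on the local theory of differential equations at infinity, which is not available here, since our equations have infinitely many singularities. We replace it by an analogue of Hadamard's factorization theorem for spaces of entire functions (Proposition \ref{hadamard}). To prove it we follow a method of Eremenko and Zhang \cite{EZ}, who combined subharmonic limits with a formula of Karp and Purbhoo \cite{KP} to find the possible orders of holomorphic curves with few inflection points. We need a quantitative form of their compactness result, an exact splitting into exponential parts, and an argument excluding infinite order.

Section \ref{secdiff} collects facts on the fields $K_\psi$. In Section \ref{secgal} we reduce the problem to systems that are compatible with a linear differential system. Section \ref{secwr} contains the factorization theorem, which is applied to these systems in Section \ref{secint}. The three theorems are proved in Section \ref{secfin}, and the examples are in Section \ref{secopt}.

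\section{Difference setting}\label{secdiff}

Except at the beginning of Section \ref{secfin}, we take $h=1$. We refer to \cite{GO,Le} for value distribution theory and to \cite{vdPS} for difference Galois theory. We write $M(r,f)$ for the maximum modulus and $D(x,r)$ for a disc. The letter $C$ denotes positive constants that may change from line to line.

A weight satisfies $\psi(tr)\le3t^{8/5}\psi(r)$ for $t\ge1$. If $\mu$ is nondecreasing, $\log r=O(\mu(r))$ and $\mu(r)=o(r)$, then
\begin{equation}\label{hat}
\widehat\mu(r)=\sum_{k\ge0}3^{-k}\mu(2^kr)
\end{equation}
is a weight with $\widehat\mu\ge\mu$. So every finite subset of $\cS$ lies in $K_\psi$ for some weight $\psi$. We put $\psi^*(r)=r\int_r^\infty\psi(t)t^{-2}dt$. If $\psi$ is a weight and $\psi^*$ is finite, then $\psi^*$ is a weight and $\psi^*\ge\psi$.

In this section and the next, $\psi$ is a weight and $K=K_\psi$. The following facts are classical.
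\begin{itemize}
\item[(F1)] If a sequence of points $z$ has counting function $N(r)=O(\psi(r))$, then the product $d=x^k\prod_{z\ne0}(1-x^2/z^2)$ vanishes on it and $\log M(r,d)=O(\psi(r))$. Hence $K$ consists of the quotients of entire functions with this growth. It is stable under $\rho^{\pm1}$ and $\partial$, and is algebraically closed in $\cM$. If $\psi^*$ is finite, the product $x^k\prod_{z\neq0}(1-x/z)$ of genus zero converges and belongs to $K_{\psi^*}$.
\item[(F2)] Let $a\in K$ and $\eta>0$. By the minimum modulus theorem, for large $R$ we have $|a|\le e^{C\psi(R)}$ on $D(0,R)$, outside discs whose radii add up to at most $\eta R$.
\item[(F3)] The zeros and poles of $a\in K^*$ form a \emph{sparse} set, that is, a set with $o(r)$ points in $D(0,r)$. A sparse set contains no infinite arithmetic progression. In particular, the periodic elements of $K$ are constant.
\end{itemize}

We also use the Casoratian lemma: if $\cR$ is a simple difference ring and $\cN$ is an $\cR$-module with a semilinear action of $\rho$, then $\cR\otimes_{\cR^\rho}\cN^\rho\to\cN$ is injective. Thus $\cS$ and $\cP_1$ are linearly disjoint over $\C$, and meromorphic solutions of a system that are independent over $\cP_1$ are independent over $\cM$. For $k\in\Z$ we write $\rho^k(Y)=A_{[k]}Y$ for the $k$-th iterate of $\rho(Y)=AY$.

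\begin{lem}\label{connected}
Let $A\in\GL_n(K)$. For some $\ell\ge1$, the difference Galois group of $\rho^\ell(Y)=A_{[\ell]}Y$ over $K$ is connected.
\end{lem}

\begin{proof}
For some $\ell$ the Picard--Vessiot ring of the iterated system is a domain \cite[Chapter~1]{vdPS}. The invariants of the identity component of the Galois group then form a finite field extension $K'$ of $K$, stable under $\rho^{\pm\ell}$. Let $P$ be the minimal polynomial of a primitive element. Consider the set of $p\in\C$ such that $P$ does not split over the field of meromorphic germs at $p$. It depends only on $K'$, so it is invariant under translation by $\ell$. It is sparse, since it consists of poles of the coefficients and zeros of the discriminant. Hence it is empty. By the monodromy theorem $P$ splits over $\cM$, and (F1) gives $K'=K$.
\end{proof}

For $K=\C(x)$, the next lemma is essentially \cite[Lemma 6.4]{HS}.

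\begin{lem}\label{additive}
Let $c\in\C^*$, $\lambda\in\C$, and $b,g\in K$ with $b'-\lambda b=\rho(g)-cg$. Then $b\in(\rho-c)K$.
\end{lem}

\begin{proof}
Let $s_p$ be the residue of $e^{-\lambda x}g$ at $p$. As $e^{-\lambda x}(b'-\lambda b)$ is a derivative, $e^\lambda s_{p+1}=cs_p$. By (F3) all $s_p$ vanish, so $u'-\lambda u=g$ has a solution $u\in\cM$. We show that it has one in $K$.

Take an entire $d\in K^*$ such that $dg$, and hence $du$, is entire. By (F2), for large $k$ there is $r_k\in[4^k,2\cdot4^k]$ such that $|g|$ and $|d|^{\pm1}$ are at most $e^{C\psi(r_k)}$ on $|x|=r_k$. Let $p_k$ maximize $\re(\lambda x)$ on this circle, and put $a_k=e^{-\lambda p_k}u(p_k)$. On the circle,
\[
u(x)-a_ke^{\lambda x}=\int_{p_k}^xe^{\lambda(x-t)}g(t)\,dt,
\]
and $|e^{\lambda(x-t)}|\le1$ along the shorter arc. By the maximum principle,
\[
|d(x)(u(x)-a_ke^{\lambda x})|\le e^{C\psi(r_k)}\qquad(|x|\le r_k).
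\]
This inequality for $k+1$, at the point $p_k$, gives $|a_{k+1}-a_k|\le e^{C\psi(r_k)-|\lambda|r_k}$. Put $a=\lim a_k$ if $\lambda\ne0$, and $a=0$ otherwise. In both cases $|a-a_k|\le e^{C\psi(r_k)-|\lambda|r_k}$. Therefore $v=u-ae^{\lambda x}$ belongs to $K$.

Now $w=\rho(v)-cv-b\in K$ satisfies $w'=\lambda w$, so it is constant by (F3). Since constants lie in $(\rho-c)\C[x]$, the lemma follows.
\end{proof}

\section{Differential setting}\label{secgal}

A \emph{$\rho$-module} is a finite-dimensional $K$-vector space with a semilinear bijection $\rho$. Its matrix in a basis $e$, written as a column, is defined by $\rho(e)=Ae$. It is a \emph{$(\rho,\partial)$-module} if it also carries a connection $\partial$ commuting with $\rho$. Writing $\partial e=Be$, this means that
\begin{equation}\label{compat}
\rho(B)A=A'+AB.
\end{equation}
We call $A\in\GL_m(K)$ \emph{integrable} if \eqref{compat} has a solution $B$ with entries in $K$. The following argument is the one used over $\C(x)$ in \cite{SS}.

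\begin{lem}\label{merom}
If \eqref{compat} holds, there are $Z\in\GL_m(\cM)$ and $\Theta\in\GL_m(\C)$ such that $Z'=BZ$ and $\rho(Z)=AZ\Theta$.
\end{lem}

\begin{proof}
By \eqref{compat}, the map $Z\mapsto A^{-1}\rho(Z)$ sends meromorphic fundamental matrices of $Z'=BZ$ near $p+1$ to such matrices near $p$. Each progression $p,p+1,\dots$ contains a point where $B$ is holomorphic. So a meromorphic fundamental matrix exists near every point, and hence on $\C$. Two of them differ by a constant right factor.
\end{proof}

The aim of this section is the following reduction.

\begin{propo}\label{reduction}
Let $A\in\GL_n(K)$ have a connected difference Galois group. Let $\cY\in\cM^n$ be a solution of $\rho(Y)=AY$ whose entries are differentially algebraic over $K\cP_1$. There are a $(\rho,\partial)$-module $\cN$ and solutions $Y_1,\dots,Y_d\in\cN^n$ of the system with the following properties.
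\begin{itemize}
\item[(a)] If $K$-linear maps $\eta_j:\cN\to\cM$ commute with $\rho$ and span $\mathrm{Hom}_K(\cN,\cM)$ over $\cM$, then $\cY$ is a $\cP_1$-linear combination of the solutions $\eta_j(Y_i)$.
\item[(b)] There is $F\in\GL_n(K)$ such that $\rho(F)AF^{-1}$ is block triangular, and every composition factor of the $\rho$-module $\cN$ has as matrix an integrable diagonal block of $\rho(F)AF^{-1}$.
\end{itemize}
\end{propo}

We use the theory of \cite{HS} in a form that does not enlarge the constants. By \cite{Wi}, there is a $K$-algebra $\cR$ with commuting actions of $\rho$ and $\partial$, and a solution $U\in\GL_n(\cR)$ of $\rho(U)=AU$, such that $\cR$ is the union of the rings
\[
\cR_k=K[U,\partial U,\dots,\partial^kU,1/\det U],
\]
and each $\cR_k$ is a Picard--Vessiot ring. In particular $\cR$ is $\rho$-simple and $\cR^\rho=\C$.

Let $G_k$ be the Galois group of $\cR_k$ and $G=\varprojlim G_k$. The system satisfied by $(U,\dots,\partial^kU)$ is block triangular with diagonal blocks $A$. So the kernel of $G_k\to G_0$ is unipotent, and $G_k$ is connected. As $\cR_k$ is the ring of a $G_k$-torsor, $\cR\otimes_KK'$ is a domain for every field extension $K'$.

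The Hopf algebra $\C[G]=(\cR\otimes_K\cR)^\rho$ inherits a derivation $\partial$. The torsor isomorphism $\cR\otimes_K\cR=\cR\otimes_\C\C[G]$ turns $r\mapsto1\otimes r$ into the coaction $\Delta:\cR\to\cR\otimes_\C\C[G]$. Both $\Delta$ and the comultiplication commute with $\partial$. We have $\Delta(U)=U\tau$, where $\tau=U^{-1}\otimes U\in\GL_n(\C[G])$.

\begin{lem}\label{separate}
Let $\cC$ be a differential $\C$-algebra that is a domain, and let $\gamma_1,\dots,\gamma_s\in\cC$ be linearly independent over $\C$. If $\sum r_i\otimes\gamma_i\in\cR\otimes_\C\cC$ is differentially algebraic over $K\otimes\cC$, then every $r_i$ is differentially algebraic over $K$.
\end{lem}

\begin{proof}
Let $\gamma_i^{(j)}$ be the copy of $\gamma_i$ in the $j$-th factor of the domain $\cC^{\otimes s}$. Then $\det(\gamma_i^{(j)})\ne0$. The $s$ elements $\sum_ir_i\otimes\gamma_i^{(j)}$ are differentially algebraic over $K\otimes\cC^{\otimes s}$, hence so are the $r_i$. Applying a suitable linear form $\cC^{\otimes s}\to\C$ to an equation for $r_i$ gives a nontrivial equation over $K$.
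\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $E$ be the space of $v\in\C^n$ such that the entries of $Uv$ are differentially algebraic over $K$, and let $d=\dim E$.

\step{Step 1: The differentially algebraic part.}

If $v\in E$, then $U\tau v=\Delta(Uv)$ is differentially algebraic over $K$, so $\tau v\in E\otimes\C[G]$ by Lemma \ref{separate}. Thus $E$ is $G$-stable. Similarly, let $\cC=(\cR\otimes_K\cM)^\rho\supset\cP_1$. The ring $\cR\otimes_\C\cC$ embeds in $\cR\otimes_K\cM$, and $U^{-1}\cY\in\cC^n$. Lemma \ref{separate} gives
\begin{equation}\label{inE}
U^{-1}\cY\in E\otimes\cC .
\end{equation}
Multiplying $U$ by a constant matrix, we may assume that $E$ is spanned by the first $d$ basis vectors, and that the restriction $\tau_E$ of $\tau$ to $E$ is block upper triangular with irreducible diagonal blocks. By Galois descent of the corresponding flag, there is $F\in\GL_n(K)$ such that $FU$ has the same block triangular shape as $\tau$. Let $U_E$ and $A_E$ be the upper left $d\times d$ blocks of $FU$ and $\rho(F)AF^{-1}$.

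The entries of $\tau_E=U_E^{-1}\otimes U_E$ are differentially algebraic over $K$, hence over $\C$. So the quotients $\overline G_k$ of $G$ with coordinate rings $\C[\tau_E,\dots,\partial^k\tau_E,1/\det\tau_E]$ have bounded dimension. The kernels of the surjections $\overline G_{k+1}\to\overline G_k$ are unipotent, hence connected, and therefore trivial for large $k$. We obtain a connected linear algebraic group $\overline G$ such that $\C[\overline G]\subset\C[G]$ is stable under $\partial$.

\step{Step 2: The group $\overline G$ has no additive character.}

The additive characters form a finite-dimensional $\partial$-stable subspace of $\C[\overline G]$. If it is nonzero, it contains some $\theta\ne0$ with $\partial\theta=\lambda\theta$. Since $\cR$ is the ring of a torsor, there is $u\in\cR$ with $\Delta(u)=u\otimes1+1\otimes\theta$. The elements $b=\rho(u)-u$ and $g=\partial u-\lambda u$ are $G$-invariant, so they lie in $K$, and $b'-\lambda b=\rho(g)-g$. By Lemma \ref{additive}, $b=\rho(v)-v$ with $v\in K$. Then $u-v\in\cR^\rho=\C$, so that $u\in K$ and $\theta=0$, a contradiction.

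\step{Step 3: The flow of $\partial$.}

As in \cite{Bu}, we view $\partial$ as a vector field on $\overline G$. A product of integral curves is an integral curve. Since a neighborhood of the identity generates $\overline G$, all integral curves are defined on a common disc. So the flow $\Phi_t$ is defined for all $t\in\C$, and consists of holomorphic group automorphisms.

By Step 2, the Lie algebra of the unipotent radical lies in $[\mathfrak g,\mathfrak g]\cap\mathrm{rad}(\mathfrak g)$, where $\mathfrak g=\mathrm{Lie}(\overline G)$. It therefore acts nilpotently in every finite-dimensional representation. Holomorphic representations of a reductive group are rational. By the Levi decomposition, every holomorphic representation of $\overline G$ is rational. Hence each $\Phi_t$ is algebraic.

Let $f\in\C[\overline G]$. As $\C[\overline G]$ has countable dimension, some finite-dimensional subspace contains $f\circ\Phi_t$ for uncountably many $t$, and then for all $t$ by analyticity. So $f$ lies in a finite-dimensional $\partial$-stable subspace.

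Next let $\tau_1$ be a diagonal block of $\tau_E$. The representations $\tau_1\circ\Phi_t$ are irreducible and rational. Their characters depend holomorphically on $t$ and belong to a countable set, so they do not depend on $t$. Hence $\tau_1\circ\Phi_t=\alpha_t\circ\tau_1$ for automorphisms $\alpha_t$ of the matrix algebra. They are holomorphic in $t$, because $\tau_1(\overline G)$ spans this algebra. Differentiating at $t=0$, we get
\begin{equation}\label{inner}
\partial\tau_1=\tau_1X-X\tau_1
\end{equation}
for a constant matrix $X$.

\step{Step 4: The module $\cN$.}

Let $\cE\subset\C[\overline G]$ be a finite-dimensional $\partial$-stable space containing the entries of $\tau_E$. The $K$-space $\cR_\cE=\Delta^{-1}(\cR\otimes\cE)$ is $\partial$-stable and contains the entries of $U_E$. It is finite-dimensional, since $\cR\otimes_K\cR_\cE$ embeds in $\cR\otimes_\C\cE$. So the entries of $U_E$ and their derivatives span a $(\rho,\partial)$-module $\cN$. The first $d$ columns $Y_1,\dots,Y_d$ of $U$ belong to $\cN^n$.

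Let the $\eta_j$ be as in (a). If a row $l\in\cM^n$ annihilates all the $\eta_j(Y_i)$, then $lY_i=0$ in $\cN\otimes_K\cM$, and $l\cY=0$ by \eqref{inE}. Hence $\cY$ is an $\cM$-linear combination of the $\eta_j(Y_i)$, and the Casoratian lemma gives (a).

Filter $\cN$ by the order of derivation. The graded pieces are quotients of sums of copies of the $\rho$-module with matrix $A_E$. So each composition factor of $\cN$ is given by a diagonal block $A_1$ of $A_E$. Let $U_1$ and $\tau_1$ be the corresponding blocks of $U_E$ and $\tau_E$, so that $\rho(U_1)=A_1U_1$ and $\Delta(U_1)=U_1\tau_1$. By \eqref{inner}, the matrix $B=(\partial U_1-U_1X)U_1^{-1}$ is $G$-invariant, so it has entries in $K$. It satisfies $\rho(B)A_1=A_1'+A_1B$, which proves (b).
\end{proof}

\section{Wronskians with few zeros}\label{secwr}

Let $V$ be a space of holomorphic functions with basis $y_1,\dots,y_m$ and Wronskian $W$. Let
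\[
L=\partial^m+c_1\partial^{m-1}+\dots+c_m
\]
be the operator with kernel $V$, and put $\kappa=\max_j|c_j|^{1/j}$. For a disc $D$, we write $\av{f}_D$ for the mean of $f$ with respect to area, and $\fn(D)$ for the number of zeros of $W$ in $D$. The unit disc is $\D$. The substitution $x=x_0+R\xi$ multiplies $c_j$ by $R^j$ and $\kappa$ by $R$; we use it to transfer statements from $\D$ to other discs.

Put $W_0=1$, $W_i=W(y_1,\dots,y_i)$ and $w_i=W_i'/W_i$. Then
\begin{equation}\label{frob}
L=(\partial-w_m+w_{m-1})\cdots(\partial-w_1+w_0).
\end{equation}
So $c_j$ is a polynomial in the $w_i^{(k)}$, homogeneous of degree $j$ if $w_i^{(k)}$ is given degree $k+1$. In particular its poles, which are zeros of $W$, have order at most $j$.

\subsection*{Local estimates}
In the next three lemmas the constants depend only on $m$, and on $k$ where indicated. The first lemma and the limits deduced from it are a variant of the lemma on logarithmic derivatives in \cite[Section 2]{EZ}.

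\begin{lem}\label{logder}
Let $H\ge1$. Assume that $|y_i|\le e^H$ on $20\D$ and $\sup_\D|W|\ge e^{-H}$. Then, with norms taken on $4\D$,
\[
\|\log|W_i|\|_{1}+\|w_i\|_{3/2}+\|\kappa\|_{3/2}\le CH,\qquad
\big\||w_i^{(k)}|^{1/(k+1)}\big\|_{3/2}\le C_kH^{2/3}\quad(k\ge1).
\]
\end{lem}

\begin{proof}
Let $g$ be holomorphic with $|g|\le e^{CH}$ on $16\D$ and $\sup_{2\D}|g|\ge e^{-CH}$. Let $q$ be the monic polynomial whose zeros are those of $g$ in $8\D$. The inequalities of Jensen and Harnack give
\begin{equation}\label{qef}
g=qe^f\text{ on }8\D,\qquad\deg q\le CH,\qquad|\re f|\le CH\text{ on }6\D.
\end{equation}
So $\|\log|g|\|_1\le CH$, and $|(g'/g)^{(k)}|\le C_k(H+\sum_{q(z)=0}|x-z|^{-k-1})$ on $4\D$. The stated bounds for $g'/g$ follow from Minkowski's inequality if $k=0$, and from the subadditivity of $t\mapsto t^{3/(2k+2)}$ if $k\ge1$.

This applies to $W$. To apply it to $W_i$ we need $\sup_{2\D}|W_i|\ge e^{-CH}$, which we prove by induction on $i$. The Wronskian of the functions $W(y_1,\dots,y_{i-1},y_j)$, $i\le j\le m$, equals $W_{i-1}^{m-i}W$, and the first of these functions is $W_i$. Hence $|W_{i-1}^{m-i}W|\le e^{CH}\sup_{2\D}|W_i|$ on $\D$, and it suffices to average the logarithm over $\D$. The bound for $\kappa$ follows from \eqref{frob}.
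\end{proof}

Consider a sequence of bases as in Lemma \ref{logder}, with bounds $e^{\pm CH}$ and $H\to\infty$. By compactness of subharmonic functions \cite[Section 3.2]{Hor}, along a subsequence $H^{-1}\log|W_i|$ tends in $L^1_{\rm loc}(4\D)$ to a subharmonic function $u_i$, and the gradients converge too. Write $u^\flat$ for twice the Wirtinger derivative of $u$, so that $\re(\lambda x)^\flat=\lambda$. Then $w_i/H\to u_i^\flat$ in measure, and $w_i^{(k)}/H^{k+1}\to0$ in measure for $k\ge1$. Therefore, in measure,
\begin{equation}\label{limit}
\frac{y_1^{(j)}}{H^jy_1}\longrightarrow(u_1^\flat)^j,\qquad
X^m+\sum_j\frac{c_j}{H^j}X^{m-j}\longrightarrow\prod_i(X-u_i^\flat+u_{i-1}^\flat).
\end{equation}

Conversely, the mean of $\kappa$ controls the growth.

\begin{lem}\label{reverse}
Let $H\ge1+\fn(4\D)+\av\kappa_{4\D}$. Then $V$ has a basis such that $|y_i|\le e^{CH}$ on $\D$ and $W(x_0)=1$ at some point with $|x_0|<1/100$.
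\end{lem}

\begin{proof}
Put $s=(H^2+\sum|c_j|^{2/j})^{1/2}$ and $v=\log(s/H)$, so that $0\le v\le C\kappa/H$. Let $q$ be the monic polynomial whose zeros are those of $W$ in $4\D$. As $q^jc_j$ is holomorphic, $v+\log|q|$ is subharmonic. Both this function and $\log|q|$ have norm at most $CH$ in $L^1(4\D)$. By the Riesz representation, their gradients have norm at most $CH$ in $L^1(3\D)$. So $s+|\nabla v|$ has integral at most $CH$ over $3\D$.

By Fubini's theorem, there are a circle $|x|=r\in[1,2]$ and a horizontal chord of it, with midpoint $|x_0|<1/100$, along which $s+|\nabla v|$ has integral at most $CH$. We choose them to avoid the zeros of $W$ and of the nonzero $c_j$. For $y\in V\setminus\{0\}$, the equation $Ly=0$ shows that $\mathbf y=(y,y'/s,\dots,y^{(m-1)}/s^{m-1})$ satisfies
\[
\big|\nabla\log\|\mathbf y\|\big|\le C(s+|\nabla v|).
\]
Take the basis whose Wronskian matrix at $x_0$ is the identity. Integrating gives $|y_i|\le e^{CH}$ on the circle, hence inside it.
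\end{proof}

We now use the theorem of Karp and Purbhoo \cite[Theorem 1.3 and Proposition 2.9]{KP}, in the following form. Suppose that $V$ consists of polynomials, and that $W$ has zeros $z_1,\dots,z_N$. Then there is a unit vector $v$ in a unitary representation of the symmetric group $\mathfrak S_N$ such that, for all $j$ and all $x$ with $W(x)\neq0$,
\[
\sum_{|I|=j}\ \prod_{i\in I}(x-z_i)^{-1}\sum_{\sigma\in\mathfrak S_I}\mathrm{sgn}(\sigma)\,\sigma v=(-1)^jc_j(x)\,v ,
\]
where $I$ runs over subsets of $\{1,\dots,N\}$. Taking the scalar product with $v$ gives constants $\gamma_I$ such that
\begin{equation}\label{KP}
c_j(x)=\sum_{|I|=j}\gamma_I\prod_{i\in I}(x-z_i)^{-1},\qquad|\gamma_I|\le j!.
\end{equation}
The idea of using this formula for holomorphic functions is due to \cite{EZ}. The next lemma is a quantitative version of their compactness result.

\begin{lem}\label{almost}
Let $\nu=1+\fn(400\D)$ and $H\ge\nu+\av\kappa_{400\D}$. There are holomorphic functions $b_j$ on $\D$ such that
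\[
|b_j|\le CH^j,\qquad\av{|c_j-b_j|^{1/j}}_\D\le C(\nu H^{j-1})^{1/j}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{reverse}, there is a basis with $|y_i|\le e^{CH}$ on $100\D$ and $\sup_\D|W|\ge1$. Apply \eqref{qef} to $W$; here $\deg q<\nu$. By Cartan's lemma, $|W|\ge e^{-CH}$ on $4\D\setminus\mathcal B$, where $\mathcal B$ is a union of discs whose radii add up to at most $e^{-H/\nu}/10$.

Replace the $y_i$ by their Taylor polynomials of degree $\lceil aH\rceil$, and denote the resulting objects by $\widetilde W,\tilde c_j,\tilde\kappa$. On $20\D$, this changes the derivatives of order at most $m$ by at most $e^{(C-a)H}$, with $C$ independent of $a$. The same holds for the determinants $W$ and $Wc_j$. Fix $a$, depending only on $m$, so large that $\sup_\D|\widetilde W|\ge1/2$ and
\[
|W-\widetilde W|<|W|/2,\qquad|c_j-\tilde c_j|\le1\qquad\text{on }4\D\setminus\mathcal B.
\]
By Lemma \ref{logder} and H\"older's inequality, the integral of $\kappa+\tilde\kappa$ over $\mathcal B\cap\D$ is at most $CHe^{-2H/(3\nu)}\le C\nu$. Hence $\av{|c_j-\tilde c_j|^{1/j}}_\D\le C\nu$, and it suffices to approximate $\tilde c_j$.

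Some circle $|x|=r\in[2,3]$ avoids $\mathcal B$. By Rouch\'e's theorem $\widetilde W$ has fewer than $\nu$ zeros in $2\D$. It has at most $CH$ zeros in all. In formula \eqref{KP} for $\tilde c_j$, let $b_j$ be the sum of the terms that involve only zeros outside $2\D$. On $\D$ we have $|b_j|\le CH^j$ and
\[
|\tilde c_j-b_j|\le C\sigma(\sigma+H)^{j-1},\qquad\text{where }\sigma(x)=\sum_{z_i\in2\D}|x-z_i|^{-1}.
\]
As $\av\sigma_\D\le C\nu$, H\"older's inequality completes the proof.
\end{proof}

\subsection*{A factorization theorem}
When $V$ consists of entire functions, put $\Lambda(R)=\av\kappa_{D(0,R)}$. Lemma \ref{logder} gives
\begin{equation}\label{LambdaM}
R\Lambda(R)\le C\big(1+\max_i\log^+M(20R,y_i)\big).
\end{equation}
So the next result applies in particular when $\log M(r,y_i)=o(r^{1+1/m})$. For $m=1$ it then reduces to Hadamard's theorem.

\begin{propo}\label{hadamard}
Let $\omega$ be a weight with $\omega^*$ finite. Let $V$ be an $m$-dimensional space of entire functions with $N(r,1/W)=O(\omega(r))$ and $\Lambda(R)=o(R^{1/m})$. Then $V$ has a basis of the form $e^{\lambda_ix}g_i$ with $\lambda_i\in\C$ and $g_i\in K_{\omega^*}$.
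\end{propo}

\begin{proof}
We let $R$ and $t$ run over the powers of $2$ larger than some fixed number. Put
\[
\eps_R=\omega(R)/R,\qquad\Lambda_R=\eps_R+\Lambda(2^{11}R),\qquad e_{j,R}=\eps_R\Lambda_R^{j-1}.
\]
Note that $\sum_{t\ge R}\eps_t\le C\omega^*(R)/R$.

\step{Step 1: The coefficients are asymptotically constant.}

Lemma \ref{almost}, with $H=CR\Lambda_R$, gives holomorphic functions $b_{j,R}$ on $D(0,4R)$ such that
\begin{equation}\label{bjR}
|b_{j,R}|\le C\Lambda_R^j,\qquad\av{|c_j-b_{j,R}|^{1/j}}_{D(0,4R)}\le Ce_{j,R}^{1/j}.
\end{equation}
Since $|b_{j,t}-b_{j,t/2}|^{1/j}$ is subharmonic, it follows that
\begin{equation}\label{tele}
|b_{j,t}-b_{j,t/2}|\le Ce_{j,t}\qquad\text{on }D(0,t).
\end{equation}
Let $|x|\le R$. By Schwarz's lemma, $|b_{j,t}(x)-b_{j,t}(0)|\le CR\Lambda_t^j/t$, which tends to $0$ as $t\to\infty$ by hypothesis. Applying Schwarz's lemma to \eqref{tele} and summing, we get
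\begin{equation}\label{osc}
|b_{j,R}(x)-b_{j,R}(0)|\le C\sum_{t>R}\frac Rt\,e_{j,t}.
\end{equation}
Also $|b_{j,R}(0)|\le C+C\sum_{t\le R}e_{j,t}$ by \eqref{tele}. With \eqref{bjR} this gives
\begin{equation}\label{boot}
\Lambda(R)\le C\max_j\Big(1+\sum_t\min(1,R/t)\,\eps_t\Lambda_t^{j-1}\Big)^{1/j}.
\end{equation}

For $S\ge1$ put $p(R)=\max(1,R/S)^{1/m}$ and $Q_S=1+\sup_R\Lambda(R)/p(R)$, which is finite. We have $\Lambda_t\le CQ_Sp(t)$ and $\min(1,R/t)p(t)^{j-1}\le p(R)^j$. As $\sum\eps_t$ converges, \eqref{boot} gives $Q_S\le CQ_S^{1-1/m}$, with $C$ independent of $S$. Letting $S\to\infty$, we see that $\Lambda$ is bounded.

By \eqref{tele}, $b_{j,R}(0)$ now has a limit $\gamma_j$. By \eqref{bjR} and \eqref{osc},
\begin{equation}\label{const}
\av{|c_j-\gamma_j|^{1/j}}_{D(0,R)}\longrightarrow0 .
\end{equation}
Let $\Sigma$ be the set of roots of $X^m+\sum\gamma_jX^{m-j}$. After a rotation of the variable, we may assume that its elements have distinct real parts.

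Write $W=e^fw$, where $w\in K_{\omega^*}$ is a product of genus zero. The means of $|w'/w|$ and of $|W'/W|=|c_1|$ over $D(0,R)$ are bounded, so $f'$ is constant. Thus $W=e^{\lambda_0x}w$, up to a constant factor. Next, for every fixed $y\in V$,
\begin{equation}\label{growth}
\log M(R,y)\le C\big(R\Lambda_R+\log^+M(R,W)\big).
\end{equation}
Indeed, Lemma \ref{reverse} gives a basis bounded by $e^{CR\Lambda_R}$ on $D(0,R)$. Its matrix in a fixed basis has entries at most $e^{CR\Lambda_R}$ and determinant at least $R^{-m^2}/M(R,W)$ in modulus, and it suffices to invert this matrix. In particular, the elements of $V$ have exponential type.

\step{Step 2: Splitting on a large disc.}

Fix a Hermitian norm on $V$, and let $\det(y)$ be the determinant of a basis $(y_i)$ in an orthonormal basis. We claim that there are $a>0$ and, for each $R$, a basis of unit vectors $y_i$ and elements $\mu_i\in\Sigma$, such that
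\begin{equation}\label{approx}
|\det(y)|\ge e^{-o(R)},\qquad|y_i(x)|\le e^{o(R)}|e^{\mu_ix}|\quad(|x|\le aR).
\end{equation}

Fix a small $\delta>0$; the constants $C$ will not depend on it. Let $\|\cdot\|_\pm$ be the quadratic mean on $D(\pm R,\delta R)$. Choose a basis of unit vectors $y_i$ that is orthogonal for both $\|\cdot\|_+$ and $\|\cdot\|_-$. By \eqref{const}, for large $R$ Lemma \ref{reverse} applies to these two discs with $H=C\delta R$. The ratio of the Wronskians of two bases is, in modulus, the ratio of their volumes. Comparing $(y_i)$ with the basis of Lemma \ref{reverse}, we get
\[
\prod_i\|y_i\|_\pm\le e^{C\delta R}\sup_{D(\pm R,\delta R)}|W(y_1,\dots,y_m)|\le|\det(y)|\,e^{C\delta R\pm R\re\lambda_0}.
\]

From any sequence of radii we can extract one along which $R^{-1}\log|y_i(R\xi)|$ tends in $L^1_{\rm loc}(\C)$ to a subharmonic function $u_i$. We have $u_i(\xi)\le C|\xi|$. Moreover $u_i(0)=0$ by Hartogs' lemma, since $M(1,y_i)$ is bounded below. The mean value inequality gives $u_i(\pm1)\le\liminf R^{-1}\log\|y_i\|_\pm$. Hence
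\begin{equation}\label{sumu}
\sum_i\big(u_i(1)+u_i(-1)\big)\le C\delta+2\liminf R^{-1}\log|\det(y)|\le C\delta .
\end{equation}

By $Ly_i=0$, \eqref{const} and the first limit in \eqref{limit}, we have $u_i^\flat\in\Sigma$ almost everywhere. Bergkvist and Rullg{\aa}rd \cite{BR} proved that a subharmonic function on a convex domain, whose gradient lies almost everywhere in a finite set, is convex. So
\[
u_i(\xi)=\max_{\lambda\in\Sigma}\big(\re(\lambda\xi)+\beta_{i,\lambda}\big),\qquad-\infty\le\beta_{i,\lambda}\le0,
\]
with $\beta_{i,\mu_i}=0$ for some $\mu_i$. It follows that
\[
u_i(1)+u_i(-1)\ge\max_{\lambda\in\Sigma}\big(\beta_{i,\lambda}+|\re(\lambda-\mu_i)|\big)\ge0 .
\]
By \eqref{sumu}, we get $|\det(y)|\ge e^{-C\delta R}$ for large $R$, and $\beta_{i,\lambda}\le C\delta-|\re(\lambda-\mu_i)|$. For small $\delta$, therefore, $u_i(\xi)=\re(\mu_i\xi)$ on a disc $|\xi|\le2a$ that depends only on $\Sigma$. Hartogs' lemma gives $|y_i(x)|\le e^{\delta R}|e^{\mu_ix}|$ for $|x|\le aR$. As the sequence of radii was arbitrary, these bounds hold for all large $R$. Letting $\delta$ tend to $0$ slowly gives \eqref{approx}.

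\step{Step 3: Splitting on the plane.}

For $\lambda\in\Sigma$, let $\Pi^\lambda_R$ be the projection of $V$ onto the span of the $y_i$ with $\mu_i=\lambda$, along the other $y_i$. By \eqref{approx}, $\|\Pi_R^\lambda\|\le e^{o(R)}$, and for unit vectors $y$,
\begin{equation}\label{proj}
|(\Pi_R^\lambda y)(x)|\le e^{o(R)}|e^{\lambda x}|\qquad(|x|\le aR).
\end{equation}
By (F2), there is a circle $|x|=r\in[aR/4,aR/2]$ on which $|w|\ge e^{-o(R)}$. On this circle, \eqref{approx} and Cauchy's estimates give
\[
e^{-o(R)}|e^{\lambda_0x}|\le|W(y_1,\dots,y_m)|\le e^{o(R)}|e^{(\mu_1+\dots+\mu_m)x}|.
\]
As $\Sigma$ is finite, this forces $\sum\mu_i=\lambda_0$ for large $R$.

By Cramer's rule, the coefficient of $y_i$ in $\Pi^\lambda_{2R}y$ is a quotient of two Wronskians. It is therefore at most $e^{o(R)}|e^{(\lambda-\mu_i)x}|$ for every $x$ on the circle. Choosing $x$ suitably, we get $\|\Pi_R^\mu\Pi_{2R}^\lambda\|\le e^{-cR}$ for $\mu\ne\lambda$, with some $c>0$. Now
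\[
\Pi_R^\lambda-\Pi_{2R}^\lambda=\sum_{\mu\ne\lambda}\big(\Pi_R^\lambda\Pi_{2R}^\mu-\Pi_R^\mu\Pi_{2R}^\lambda\big).
\]
So $\Pi_R^\lambda$ has a limit $\Pi^\lambda$, with $\|\Pi^\lambda-\Pi^\lambda_R\|\le Ce^{-cR}$ and $\sum\Pi^\lambda=\mathrm{id}$. Since $V$ has exponential type, \eqref{proj} also holds for $\Pi^\lambda$ on a smaller disc $|x|\le a'R$. Therefore
\[
V=\bigoplus_{\lambda\in\Sigma}e^{\lambda x}V_\lambda,
\]
where the elements of $V_\lambda$ have exponential type zero.

\step{Step 4: Growth of the factors.}

Let $m_\lambda$, $W_\lambda$ and $L_\lambda$ be the dimension, the Wronskian and the operator of $V_\lambda$. Reducing the operators $(\partial+\lambda)^j$ modulo $L_\lambda$ in the Wronskian matrix of $V$, we obtain
\[
W=J\prod_\lambda e^{m_\lambda\lambda x}W_\lambda,
\]
where $J$ is a polynomial over $\C$ in the coefficients of the $L_\lambda$ and their derivatives. Its constant term is nonzero, as the case $L_\lambda=\partial^{m_\lambda}$ shows. By \eqref{frob} and Lemma \ref{logder} with $H=o(R)$, these coefficients and derivatives tend to $0$ on $D(0,2R)$ outside a set of area $o(R^2)$. So $1/J$ is bounded outside such a set.

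Take an entire $d\in K_\omega^*$ divisible by $W$. The function $f=d/J$ is entire, has order at most one, and is divisible by each $W_\lambda$. The mean value inequality on discs of radius $R$ gives, for large $R$,
\[
\log^+M(R,f)\le C\omega(R)+\tfrac1{10}\log^+M(2R,f).
\]
Iterating, we find $\log^+M(R,f)\le C\sum_k10^{-k}\omega(2^kR)\le C\omega(R)$. Hence $N(r,1/W_\lambda)=O(\omega(r))$. Having type zero, $W_\lambda$ is a constant times a product of genus zero, so $W_\lambda\in K_{\omega^*}$.

We may now apply Step 1 to $V_\lambda$ in place of $V$. For this space $\Lambda(R)\to0$ by \eqref{LambdaM}, so $b_{j,t}\to0$. By \eqref{tele} and \eqref{bjR},
\[
\Lambda(R)\le C\max_j\Big(\sum_{t\ge R}\eps_t\Lambda_t^{j-1}\Big)^{1/j}.
\]
Put $E_R=\sum_{t\ge R}\eps_t$ and $Q=E_R+\sup_{t\ge R}\Lambda(t)$. Then $Q\le C\max_j(E_RQ^{j-1})^{1/j}$, so $Q\le CE_R$. Thus $R\Lambda_R=O(\omega^*(R))$, and \eqref{growth} gives $V_\lambda\subset K_{\omega^*}$.
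\end{proof}

\section{Integrable blocks}\label{secint}

In this section $\phi,\psi,\omega$ are weights, $A\in\GL_n(K_\psi)$, and
\begin{equation}\label{hyp}
T(r,A)=O(\phi(r)),\qquad\phi(r)=o(r^{1/n}),\qquad\nu_A(r)\psi(r)=O(\omega(r)),\qquad\omega^*<\infty .
\end{equation}

\begin{propo}\label{block}
Let $F\in\GL_n(K_\psi)$ be such that $\rho(F)AF^{-1}$ is block triangular, and let $A_1$ be a diagonal block, of size $m$, that is integrable over $K_\psi$. Then $\rho(F_1)^{-1}A_1F_1$ is constant for some $F_1\in\GL_m(K_{\omega^*})$.
\end{propo}

\begin{proof}
Let $B$, $Z$ and $\Theta$ be given by Lemma \ref{merom} for $A_1$. We may assume that $\Theta$ is upper triangular.

\step{Step 1: Counting the poles.}

Let $P$ and $Q$ consist of the rows of $F$ and the columns of $F^{-1}$ that correspond to the block. For $k\in\Z$,
\begin{equation}\label{cocycle}
\begin{aligned}
Z(x+k)&=P(x+k)A_{[k]}(x)Q(x)\,Z(x)\,\Theta^k,\\
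Z(x+k)^{-1}&=\Theta^{-k}Z(x)^{-1}P(x)A_{[k]}(x)^{-1}Q(x+k).
\end{aligned}
\end{equation}
Let $S$ be the set of poles of $B$, $P$ and $Q$. Outside $S$, the matrices $Z^{\pm1}$ are holomorphic. Since $S$ is sparse, for every large $p\in S$ there is $1\le k\le|p|$ with $p-k\notin S$. By \eqref{cocycle} at $x=p-k$, the order of the pole of $Z^{\pm1}$ at $p$ exceeds that of $P$ or $Q$ by at most $\nu_A(2|p|)$. Hence
\[
N(r,Z^{\pm1})=O(\nu_A(2r)\psi(r))=O(\omega(r)).
\]

By the cyclic vector lemma and (F1), there is a row $l\in K_\omega^m$ such that the entries of $lZ$ are entire and linearly independent over $\C$. Let $V$ be their span. Their Wronskian matrix is $\mathbf W=F_0Z$ with $F_0\in\GL_m(K_\omega)$. In the notation of Section \ref{secwr}, we get $c_j\in K_\omega$ and $N(r,1/W)=O(\omega(r))$. Moreover $\mathbf W$ satisfies \eqref{cocycle}, with new matrices $P,Q$ over $K_\omega$.

\step{Step 2: Rescaling.}

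We first need a crude bound. By (F2), $|c_j|\le e^{o(|x|)}$ on circles $|x|=r_k\in[4^k,2\cdot4^k]$ and on radial segments joining consecutive circles. Gronwall's lemma gives $\log M(r,y)\le e^{o(r)}$ for $y\in V$. By \eqref{LambdaM}, $\Lambda(r)\le e^{o(r)}$.

We shall prove that, for some $C$ and all large $R$,
\begin{equation}\label{doubling}
\Lambda(2R)\le\max\big(2^{1/(2n)}\Lambda(R),\,C\phi(R)\big).
\end{equation}
Suppose not. Then $\Lambda(2R)>2^{1/(2n)}\Lambda(R)$ and $\Lambda(2R)/\phi(R)\to\infty$ along a sequence $R\to\infty$. By the crude bound, the function $x\mapsto e^{-|x|/R}\av\kappa_{D(x,R)}$ attains its maximum at some point $x_R$. Put $t=|x_R|/R$ and $H=R\av\kappa_{D(x_R,R)}$, so that
\begin{equation}\label{peak}
R\av\kappa_{D(x,R)}\le e^{|x|/R-t}H\qquad(x\in\C).
\end{equation}
Covering $D(0,2R)$ by discs of radius $R$ gives $R\Lambda(2R)\le Ce^{-t}H$, and thus
\begin{equation}\label{small}
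e^tR\phi(R)=o(H).
\end{equation}

We pass to the variable $\xi$ defined by $x=x_R+R\xi$, and use it for $c_j$, $\kappa$ and $W_i$. For every fixed $a$, we have $\av\kappa_{a\D}=O(H)$ by \eqref{peak}, and $\fn(a\D)=O((t+a)R)=o(H)$ by \eqref{small}. By Lemma \ref{almost} and Montel's theorem, along a subsequence there are entire functions $b_j$ such that
\begin{equation}\label{blow}
|H^{-j}c_j-b_j|^{1/j}\longrightarrow0,\qquad\kappa/H\longrightarrow\max_j|b_j|^{1/j}\qquad\text{in }L^1_{\rm loc}(\C).
\end{equation}

\step{Step 3: The functions $b_j$ are constant.}

Lemma \ref{reverse} gives a basis of $V$ that satisfies the hypotheses of Lemma \ref{logder}, with $CH$ in place of $H$. After a unitary change, we may assume that it is obtained from $lZ$ by an upper triangular matrix. In this basis $\Theta$ is still upper triangular, with the same diagonal. Extract limits $u_i$ as in \eqref{limit}.

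Let $\mathbf w_i$ be the exterior product of the first $i$ columns of $\mathbf W$ in this basis. Up to powers of $R$, one coordinate of $\mathbf w_i$ is $W_i$, and the others are $W_i$ times polynomials in the $w_l^{(k)}$. By Lemma \ref{logder}, $H^{-1}\log\|\mathbf w_i\|\to u_i$ in measure on $3\D$.

Fix $s\in(-1,1)$ and put $k=\lfloor sR\rfloor$. Since $\Theta$ is triangular, \eqref{cocycle} gives
\[
\log\|\mathbf w_i(x+k)\|\le\log\|\mathbf w_i(x)\|+m\log^+\|P(x+k)A_{[k]}(x)Q(x)\|+CR .
\]
The matrix on the right is a product of translates of $P$ and $Q$ and of at most $R+1$ translates of $A^{\pm1}$. For $g\in\cM$, the mean of $\log^+|g|$ over a disc of radius $R$ contained in $D(0,(t+3)R)$ is at most $(t+3)^2\big(T((t+3)R,g)+O(1)\big)$. So the mean of the last two terms over $D(x_R,R)$ is at most
\[
C(t+3)^4\big(R\phi(R)+\omega(R)\big),
\]
which is $o(H)$ by \eqref{small}. In the limit, $u_i(\xi+s)\le u_i(\xi)$ almost everywhere on $\D$. As $s$ may have either sign, $u_i$ does not depend on $\re\xi$ there. So $u_i^\flat$ is purely imaginary on $\D$.

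By \eqref{limit} and \eqref{blow}, the roots of $X^m+\sum b_j(\xi)X^{m-j}$ are purely imaginary for almost every $\xi\in\D$. Hence each $b_j$ takes only real or only imaginary values on $\D$, and is therefore constant.

\step{Step 4: Conclusion.}

Since $\av\kappa_\D=H$, \eqref{blow} now says that $\kappa/H\to1$ in $L^1_{\rm loc}(\C)$. If $t\ge1$ infinitely often, this contradicts \eqref{peak} at the point obtained by moving $x_R$ a distance $R$ towards the origin. Otherwise $t$ is bounded, and then $\Lambda(2R)/\Lambda(R)\to1$, which contradicts the choice of the sequence. This proves \eqref{doubling}.

For $q(R)=\Lambda(R)R^{-1/n}$, inequality \eqref{doubling} reads $q(2R)\le\max(2^{-1/(2n)}q(R),o(1))$. Hence $\Lambda(R)=o(R^{1/n})$. As $m\le n$, Proposition \ref{hadamard} applies. After multiplying $Z$ on the right by a constant matrix, we get $Z=F_1e^{Xx}$, with $F_1\in\GL_m(K_{\omega^*})$ and $X$ constant and diagonal. Then
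\[
\rho(F_1)^{-1}A_1F_1=e^{X(x+1)}\Theta^{-1}e^{-Xx}.
\]
The entries of this matrix lie in $K_{\omega^*}$ and are constant multiples of exponentials. So they are constant.
\end{proof}

\section{Proof of the main results}\label{secfin}

The ``if'' parts of Theorems \ref{thmrat} and \ref{thmlin} are clear, because differentially algebraic functions form a field.

\step{Step 1: Reductions.}

In Theorem \ref{thmlin} only finitely many elements of $K$ are involved, so we may assume that $K=K_\psi$ for a weight $\psi$. In Theorem \ref{thm}, (H2) implies that $\mu=\nu_A\psi$ is $o(r)$. With the notation \eqref{hat}, put $\omega=\widehat\mu$, let $\phi$ be the weight obtained in the same way from $T(r,A)+\log r$, and replace $\psi$ by $\widehat\psi$. Then \eqref{hyp} holds and $\omega^*\le3\Psi$. So it suffices to prove Theorem \ref{thm} under the hypotheses \eqref{hyp}, with $K_{\omega^*}$ in place of $K_\Psi$. These hypotheses are preserved by a dilation of the variable, and when $A$ is replaced by $A_{[\ell]}$.

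Suppose that $\cY=\sum\pi_jZ_j$, where $\pi_j\in\cP_{\ell h}$ and $\rho^\ell(Z_j)=A_{[\ell]}Z_j$. We have
\[
\cP_{\ell h}=\bigoplus_{0\le s<\ell}e^{2\pi\mathrm isx/(\ell h)}\cP_h .
\]
So, after multiplying the $Z_j$ by such exponentials, we may assume that $\pi_j\in\cP_h$. The $\cP_h$-linear operator $\frac1\ell\sum_{s<\ell}(A^{-1}\rho)^s$ fixes $\cY$ and maps each $Z_j$ to a solution of $\rho(Y)=AY$. Both operations preserve the two kinds of solutions that occur in Theorems \ref{thm} and \ref{thmlin}. Finally, we may keep a $\cP_h$-linearly independent subfamily, which has at most $n$ elements.

By Lemma \ref{connected}, we may thus assume in both theorems that $h=1$ and that the Galois group over $K_\psi$ is connected. Let $\cN$ and $Y_1,\dots,Y_d$ be given by Proposition \ref{reduction}.

\step{Step 2: Proof of Theorem \ref{thmlin}.}

Apply Lemma \ref{merom} to the matrices of $\cN$ in some basis. The matrix $Ze^{-x\log\Theta}$ is a fundamental solution of the difference system of $\cN$. Sending the basis to its $j$-th column defines a map $\eta_j$, and these maps are as in Proposition \ref{reduction}(a). Their values are $K$-linear combinations of products of entries of $Z$ with exponential polynomials. Such functions satisfy linear differential equations over $K$. \qed

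\step{Step 3: Proof of Theorem \ref{thm}.}

Put $K'=K_{\omega^*}$ and $\cN'=K'\otimes\cN$. By Propositions \ref{reduction}(b) and \ref{block}, every composition factor of the $\rho$-module $\cN'$ has dimension one and a constant matrix. We show by induction on the dimension that a $(\rho,\partial)$-module over $K'$ with this property has a basis of eigenvectors of $\rho$, with eigenvalues in $\C^*$.

For some $c\in\C^*$, the kernel of $\rho-c$ is nonzero. It is finite-dimensional over $\C$ and $\partial$-stable, so it contains some $e\ne0$ with $\partial e=\mu e$, $\mu\in\C$. The induction hypothesis applies to $\cN'/K'e$, and it remains to lift eigenvectors. For $c_1\in\C^*$, the obstruction is the connecting map
\[
\ker\big(\rho-c_1\mid\cN'/K'e\big)\longrightarrow K'e\big/(\rho-c_1)(K'e).
\]
It commutes with $\partial$, and its source is finite-dimensional. If it were nonzero, the class of some $be$ would be a nonzero eigenvector of $\partial$. This means that $b'-\lambda b\in(c\rho-c_1)K'$ for some $\lambda\in\C$, while $b\notin(c\rho-c_1)K'$. Lemma \ref{additive} excludes this.

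So $\cN'$ has a basis $(v_j)$ with $\rho(v_j)=e^{\lambda_j}v_j$. Let $\eta_j$ be the $K'$-linear map that sends $v_j$ to $e^{\lambda_jx}$ and the other basis vectors to $0$. Then $\eta_j(Y_i)\in e^{\lambda_jx}(K')^n$, and Proposition \ref{reduction}(a) gives \eqref{form}. \qed

\step{Step 4: Proof of Theorem \ref{thmrat}.}

We use the estimate of Chiang and Feng \cite{CF}: if $g\in\cM^*$ has order at most one, then
\begin{equation}\label{CF}
m(r,\rho(g)/g)=O(r^\eps)\qquad\text{for every }\eps>0 .
\end{equation}

\begin{lem}\label{line}
Let $A\in\GL_n(\C(x))$, and let $\bg\in\cS^n$ have one entry equal to $1$. If $\rho(\bg)$ is proportional to $A\bg$, then the entries of $\bg$ have order less than one.
\end{lem}

\begin{proof}
Let $g=x^k\prod(1-x/z)e^{x/z}$ be the product over the poles of $\bg$, with multiplicities. The vector $g\bg$ is entire and vanishes nowhere. We have $\rho(g\bg)=aAg\bg$, where $a\in\cS$ by \eqref{CF}. The function $a$ has finitely many zeros and poles, so it is rational. Hence every entry of $g\bg$ satisfies a nontrivial equation with polynomial coefficients. For the entry $g$, write it as
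\begin{equation}\label{scalar}
\sum_{j=0}^np_j(x)g(x+j)=0 .
\end{equation}

We claim that $\lambda(R)=\sum_{0<|z|\le R}1/z$ converges. There are $o(r)$ zeros in $D(0,r)$. It follows that $\lambda(R)=o(\log R)$, that $\lambda(R')-\lambda(R)\to0$ uniformly for $R\le R'\le2R$, and that
\[
\frac{g'}g-\lambda(R)=\sum_{|z|\le R}\frac1{x-z}+\sum_{|z|>R}\frac x{z(x-z)}
\]
has modulus with mean $o(1)$ on $D(0,R/2)$. So there are points $R/8\le|x_R|\le R/4$ such that
\[
g(x_R+j)/g(x_R)=(1+o(1))e^{j\lambda(R)}\qquad(0\le j\le n).
\]
Insert this in \eqref{scalar}. As $|e^{j\lambda(R)}|=R^{o(1)}$, only the $p_j$ of maximal degree matter. If $a_j$ are their leading coefficients, we get $\sum(a_j+o(1))e^{j\lambda(R)}=0$, the sum being over these indices. Hence $\lambda(R)$ approaches the uniformly discrete set of zeros of $\sum a_je^{j\lambda}$. Since it varies slowly, it has a limit $\lambda$.

By Lindel\"of's theorem \cite[Chapter I]{Le}, $e^{-\lambda x}g$ has exponential type zero. So every entry $f$ of $e^{-\lambda x}g\bg$ is entire of type zero, and satisfies an equation of the form \eqref{scalar}. It remains to recall why such a function has order less than one. Its Borel transform $\widehat f$ is holomorphic on $\C^*$, and $f(x)=\mathrm{Res}_{s=0}\widehat f(s)e^{sx}$. The equation says that $\sum p_j(-d/ds)(e^{js}\widehat f)$ is holomorphic at $0$. By Gronwall's lemma, $\log|\widehat f(s)|\le C|s|^{-q}$ near $0$, for some $q\ge1$. Integrating over $|s|=|x|^{-1/(q+1)}$ shows that $f$ has order at most $q/(q+1)$.
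\end{proof}

Let $f$ be an entry of $\cY$, differentially algebraic over $\cS\cP_1$. There are $\C$-linearly independent $\pi_i\in\cP_1$ and distinct differential monomials $M_j$ such that the functions $\pi_iM_j(f)$ are linearly dependent over $\cS$. These functions lie in a finite-dimensional $\rho$-stable $\C(x)$-subspace of $\cM$. A basis $\mathbf f$ of this space satisfies $\rho(\mathbf f)=\widetilde A\mathbf f$ with $\widetilde A\in\GL_N(\C(x))$.

The space of relations $\{l\in\cS^N\mid l^\top\mathbf f=0\}$ is stable under $l\mapsto\widetilde A^\top\rho(l)$. By Lemma \ref{line}, applied to its vector of Pl\"ucker coordinates, it has a basis with entries of order less than one. So the $\pi_iM_j(f)$ satisfy a nontrivial linear relation with coefficients of order less than one. It is a nontrivial differential equation for $f$, because the $\pi_i$ are linearly independent over $\cS$. Thus Theorem \ref{thm} applies with $\psi(r)=r^\beta$ for some $\beta<1$, and $\Psi(r)=O(r^\beta)$. \qed

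\section{Optimality}\label{secopt}

Let $\mathcal F$ be the set of all finite sums $\sum\pi_je^{\lambda_jx}g_j$ with $\pi_j\in\cP_1$ and $g_j\in\cS$. If $f\in\mathcal F$ satisfies $\rho(f)=af$ with $a\in\cS$, then one term suffices. Indeed, in a shortest sum the $\pi_je^{\lambda_jx}$ are linearly independent over $\cS$, so each term satisfies the same equation.

\begin{exa}[Hypothesis (H1)]
Let $n\ge2$, and let $Z$ be a Wronskian matrix of the equation $y^{(n)}=xy$. The matrix $A(x)=Z(x+1)Z(x)^{-1}$ is entire with determinant $1$, so $\nu_A=1$. Gronwall's lemma, applied to the vector $(y^{(j)}r^{-j/n})_{0\le j<n}$, gives $\log\|A(x)\|\le Cr^{1/n}$ for $|x|\le r$. So $T(r,A)=O(r^{1/n})$, and (H2) holds with $\psi(r)=r^{1/n}$.

Let $y$ be the solution with $y(0)=\dots=y^{(n-1)}(0)=1$. Then $\cY=(y,\dots,y^{(n-1)})^\top$ satisfies $\rho(\cY)=A\cY$ and is differentially algebraic over $\C(x)$. Comparison with $y^{(n)}=c^ny$, for every $c>0$, shows that $x^{-1}\log y(x)\to+\infty$ as $x\to+\infty$. By (F2), every element of $\mathcal F$ is bounded by $e^{Cx}$ along some real sequence $x\to+\infty$. Hence $y\notin\mathcal F$.
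\end{exa}

\begin{exa}[Hypothesis (H2) and the bound $\Psi$]
Let $0<\alpha\le1/2$, and let $\psi>0$ be any function such that $\psi(r)r^{-\alpha}$ is nondecreasing and $\psi(r)r^{\alpha-1}$ is nonincreasing. For large $k$, place a zero of multiplicity $\lceil2^{k\alpha}\rceil$ at each of the points
\[
2^k+j,\qquad0\le j<\lceil\psi(2^k)\rceil,
\]
and let $f=\prod(1-x/z)e^{x/z}$. The number $n(r)$ of zeros in $D(0,r)$ is comparable to $r^\alpha\psi(r)=O(r)$, so $f$ has order at most one.

The function $a=\rho(f)/f$ has zeros and poles only at the two ends of each run of zeros. So $\nu_a(r)\asymp r^\alpha$, and $T(r,a)=O(r^\alpha)$ by \eqref{CF}. Thus $a\in K_\psi$, (H1) holds, and (H2) is equivalent to $\sum1/z<\infty$. The poles of $f'/f$ are simple, so $f'/f\in K_\psi$ by the lemma on the logarithmic derivative. In particular $f$ is differentially algebraic over $K_\psi$.

Suppose that $f\in\mathcal F$, say $f=\pi_1e^{\lambda x}g$. The divisor of $\pi_1$ is periodic and has sparse support, so it is empty. As $\pi_1$ has order at most one, $g=ce^{\mu x}f$. This function is entire of type zero, and its zeros are positive. By Lindel\"of's theorem, $\sum1/z$ converges. So $f\in\mathcal F$ if and only if (H2) holds. In that case $g=c\prod(1-x/z)$, and
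\[
\log|g(-r)/c|=\int_0^\infty\frac{r\,n(t)}{t(t+r)}\,dt\ge\frac r2\int_r^\infty\frac{n(t)}{t^2}\,dt .
\]
Hence $T(r,g)\asymp\Psi(r)$. The choice $\psi(r)=r^\beta$ shows that the order $\alpha+\beta$ in Corollary \ref{cor} is attained, and that $f\notin\mathcal F$ when $\alpha+\beta=1$.
\end{exa}

\begin{exa}[The field $\cS$ in Theorem \ref{thmrat}]
We have $T(r,\Gamma'/\Gamma)=O(r)$. On the other hand $\Gamma\notin\mathcal F$, since a nonzero solution of $\rho(g)=cxg$ has zeros or poles along an infinite arithmetic progression. So, as in the theorem of Bank and Kaufman, the condition $o(r)$ on the coefficients of the differential equation cannot be relaxed to $O(r)$.
\end{exa}

\end{document}
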